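\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Lens rigidity for cylinders and the M\"obius strip]{A short proof of lens rigidity for cylinders and the flat M\"obius strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lens rigidity, trapped geodesics, Crofton's formula}

\begin{abstract}
Croke and Herreros proved that the flat cylinder, the flat M\"obius strip and negatively curved cylinders with convex boundary are lens rigid. We give a short, self-contained proof of these results. One argument covers every cylinder of nonpositive curvature with weakly convex boundary. It replaces Otal's analysis of the average angle function by the tangent line inequality for one explicit convex function, and it needs no information about conjugate points or individual trapped geodesics in the unknown surface.
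\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the lens rigidity of some surfaces that contain trapped geodesics, that is, geodesics that never reach the boundary. All surfaces and metrics are smooth, and all surfaces are connected.

Let $M$ be a compact Riemannian surface with boundary, and let $v$ be a unit vector at the boundary that does not point outward. Its travel time $TT(v)\in[0,\infty]$ is the first positive time at which the geodesic with initial vector $v$ is back on $\partial M$. We put $TT(v)=0$ if this geodesic does not immediately enter the interior. When $TT(v)$ is finite, the scattering map sends $v$ to the velocity of the geodesic at that time. The travel times and the scattering map form the \emph{lens data} of $M$.

An isometry from $\partial M$ to the boundary of another compact surface $M_1$ identifies the unit vectors along the two boundaries, through their tangential and inward normal components. So it makes sense to say that $M_1$ has the same lens data as $M$. We call $M$ \emph{lens rigid} if, whenever this happens, the isometry of the boundaries extends to an isometry of the surfaces. Nothing is assumed about the topology or the curvature of $M_1$.

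We call a boundary \emph{convex} if its geodesic curvature with respect to the inward normal is nonnegative. We prove the following two results.

\begin{thm}\label{cylinder}
Every compact cylinder with nonpositive curvature and convex boundary is lens rigid.
\end{thm}

\begin{thm}\label{mobius}
Every flat M\"obius strip with geodesic boundary is lens rigid.
\end{thm}

Theorem \ref{mobius}, and the flat and negatively curved cases of Theorem \ref{cylinder}, are the three theorems of Croke and Herreros \cite{CH}. The curvature hypothesis cannot be dropped, since a rotationally symmetric bump can be slid along a flat cylinder without changing the lens data \cite{Cr91}.

In \cite{CH} the flat cylinder is treated by an area comparison. For negative curvature, the authors rule out conjugate points in $M_1$, find its topology by a minimax argument, and use Hessian bounds for distance functions to count the trapped directions at each point. They then extend an angle function continuously over the trapped set and apply the results of Otal \cite{Ot90-1} on its average.

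Otal's method was developed for closed surfaces and for discs \cite{Ot90-1,Ot90-2}; see \cite{Cr90} for an independent approach. It was extended to nonpositive curvature in \cite{CFF} and to a measurable setting in \cite{HP}. Guillarmou and Mazzucchelli \cite{GM} used it to prove marked boundary rigidity for negatively curved surfaces of any genus with strictly convex boundary. They assume that the second metric lives on the same surface, has no conjugate points, and has a trapped set of measure zero. Erchenko and Lefeuvre \cite{EL} obtained marked boundary rigidity for two metrics of Anosov type from marked length spectrum rigidity for closed Anosov surfaces.

We use none of these rigidity results, but we do borrow ideas. From Otal we take the comparison of the angles at which corresponding geodesics cross, the Gauss--Bonnet inequality for three concurrent geodesics, and the use of convex test functions. From Croke and Herreros we take the use of Crofton's formula to show that the trapped set is null. Our treatment of the M\"obius strip is a special case of their intersection count, followed by their passage to the double cover.

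The simplification comes from three steps that we have not seen elsewhere. First, the topology of $M_1$ is read off from the geodesics joining its two boundary circles, with no discussion of conjugate points (Lemma \ref{lift}). Second, averaging Otal's inequality over all triples of directions produces the weight $\pi-\theta$, and the monotonicity of $(\pi-\theta)/\sin\theta$ then forces corresponding angles to be equal (Proposition \ref{angles}). Third, an increasing measure preserving map of an interval is the identity, and this turns equality of angles into equality of lengths (Proposition \ref{times}). No strict curvature inequality is used, so the flat cylinder needs no separate proof.

In Section \ref{crossings} we show that geodesics cross in the same pattern in the two universal covers, and that the trapped set of $M_1$ is null. Theorem \ref{cylinder} is proved in Section \ref{nonpositive} and Theorem \ref{mobius} in Section \ref{flat}.

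\section{Counting Crossings}\label{crossings}

Let $M$ have convex boundary and let $M_1$ have the same lens data. Geodesics are unit speed solutions of the geodesic equation. A \emph{chord} is an oriented geodesic segment of positive length that meets the boundary exactly at its two ends. We write $L(\gamma)$ for the length of a chord $\gamma$ and $-\gamma$ for its reverse.

We recall what convexity gives. Along a geodesic near a convex boundary, the distance $r$ to the boundary satisfies $r''\le Cr$ for a constant $C$. By Gronwall's inequality, a geodesic tangent to the boundary stays in the boundary. Hence chords are transverse to the boundary, the interior unit vectors tangent to chords form an open set, and the chord depends smoothly on such a vector. Shortest paths in a Riemannian manifold with boundary are $C^1$ \cite{AA}, and so
\begin{equation}\label{shortest}
\text{a shortest path between boundary points is a chord or lies in the boundary.}
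\end{equation}
These facts also hold in $M_1$, and in the universal covers. Indeed, $TT$ vanishes on vectors tangent to $\partial M$, while it would be positive on a vector tangent to $\partial M_1$ at a point of negative geodesic curvature. So $\partial M_1$ is convex too.

The lens data match each chord $\gamma$ of $M$ with a chord $\gamma_1$ of $M_1$ that has the same length and the same initial and final vectors. This bijection preserves the measure $d\mu=\cos\alpha\,ds\,d\alpha$ on chords, where $s$ is the arclength coordinate of the initial point and $\alpha$ is the angle with the inward normal. Write $R_\theta$ for rotation through the angle $\theta$. We need the formulas of Santal\'o and Crofton \cite[Chapter 19]{Sa}, which hold in either surface in the following form.
\begin{itemize}
\item[(S)] On the set of vectors $v=\gamma'(t)$ tangent to chords, the Liouville measure is $dv=dt\,d\mu(\gamma)$.
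\item[(C)] Fix a chord $\gamma$ and an orientation along it. The map sending $(t,\theta)\in(0,L(\gamma))\times(0,\pi)$ to the chord tangent to $R_\theta\gamma'(t)$ is, where defined, a local diffeomorphism. It pulls $\mu$ back to $\sin\theta\,dt\,d\theta$.
\end{itemize}

\bigskip

From now until Section \ref{flat}, $M$ is a cylinder as in Theorem \ref{cylinder}, with boundary circles $A$ and $B$. Its universal cover $\tilde M$ is a strip bounded by two lines $\tilde A$ and $\tilde B$, and we let $T$ generate the deck group. By the Cartan--Hadamard theorem, which remains valid with a convex boundary, any two points of $\tilde M$ are joined by a unique geodesic. This geodesic is minimizing and depends continuously on its ends.

\begin{lemma}\label{lift}
The surface $M_1$ is a cylinder. The identification of $\partial M$ with $\partial M_1$ lifts to an equivariant identification of $\partial\tilde M$ with $\partial\tilde M_1$, which extends to a homeomorphism of the strips. Under it, chords of $\tilde M$ and $\tilde M_1$ with the same initial vector have the same final point.
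\end{lemma}

\begin{proof}
Lift the covering $\tilde A\to A\subset\partial M_1$ to a map $\varphi:\tilde A\to\partial\tilde M_1$. For $x\in\tilde A$ and $y\in\tilde B$, the geodesic from $x$ to $y$ is a chord. Project it to $M$, take the corresponding chord of $M_1$, and lift that chord so that it starts at $\varphi(x)$. The final point depends continuously on $(x,y)$ and lies over the same point of $B$ as $y$. It is therefore independent of $x$, and we call it $\psi(y)$. The image of $\psi$ is a component of $\partial\tilde M_1$ over $B$.

There is no other component over $B$. For by \eqref{shortest}, a shortest path from $\varphi(x)$ to a point of such a component is a chord, and this chord is one of those just constructed. The deck group of $\tilde M_1$ thus preserves $\psi(\tilde B)$, which means that $\pi_1(B)\to\pi_1(M_1)$ is onto. A compact surface with two boundary circles and cyclic fundamental group is a cylinder. So $\tilde M_1$ is a strip, and $\varphi,\psi$ are isometries onto its boundary lines.

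Let $T_1$ be the generator of the deck group with $\varphi T=T_1\varphi$. The chords from $x$ to $y$ and from $Tx$ to $Ty$ have the same projection, so $\psi T=T_1\psi$. In coordinates $\R\times[0,1]$ in which $T$ and $T_1$ are unit translations, $\varphi$ and $\psi$ are increasing. Linear interpolation extends them to a homeomorphism of the strips. We identify the boundaries by $\varphi$ and $\psi$.

The last assertion now holds for chords joining the two lines. It remains to treat a chord from $x$ to a point $y$ on the same line, say with $y>x$ in an arclength coordinate. Let $y_0\in[x,y)$ be the largest point for which the boundary arc $[x,y_0]$ is a geodesic, possibly constant. For $z>y_0$ the geodesic of $\tilde M$ from $x$ to $z$ is a chord. By continuity, the chord of $\tilde M_1$ with the same initial vector ends at $T^nz$, with $n$ independent of $z$.

Let $z$ decrease to $y_0$. The common length of the two chords tends to $y_0-x$, and if $y_0>x$ their initial vector tends to the positive tangent of the boundary. Since geodesics tangent to $\partial\tilde M_1$ stay in it, the chords of $\tilde M_1$ converge to the boundary arc $[x,y_0]$. Hence $n=0$.
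\end{proof}

From here on chords are taken in the strips, and $\gamma$ and $\gamma_1$ denote corresponding chords. We orient the strips compatibly with the homeomorphism of Lemma \ref{lift}.

\begin{lemma}\label{once}
In either strip, chords are simple arcs, and two chords that are not equal or reverse to each other meet at most once.
\end{lemma}

\begin{proof}
In both strips a chord is determined by its ends, and these are distinct. A shortest path between the ends of $\gamma_1$ is either $\gamma_1$ itself or a boundary arc, by \eqref{shortest}. Such an arc has the same length in $\tilde M$, where it is at least $L(\gamma)=L(\gamma_1)$. So chords are minimizing in both strips, and in particular simple. If two different chords met twice, not only at their ends, then exchanging subarcs would produce a shortest path with a corner.
\end{proof}

Each chord divides its strip into a left and a right side, and the resulting division of the boundary is the same for $\gamma$ and $\gamma_1$. By Lemma \ref{once}, $\sigma$ crosses $\gamma$ from right to left exactly when it starts strictly to the right of $\gamma$ and ends strictly to the left. Hence the open set
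\[
P=\{(\gamma,\sigma):\sigma\text{ crosses }\gamma\text{ from right to left}\}
\]
is the same for the two strips. For a pair in $P$ we use the following notation:
\[
\sigma_1\text{ crosses }\gamma_1\text{ at }\gamma_1(t)\text{ with angle }\theta,
\qquad
\sigma\text{ crosses }\gamma\text{ at }\gamma(\bar t)\text{ with angle }\bar\theta.
\]
The angles lie in $(0,\pi)$ and are measured from the velocity of the first chord to that of the second. Put $P_\gamma=\{\sigma:(\gamma,\sigma)\in P\}$. By (C) and Lemma \ref{once}, each of $(t,\theta)$ and $(\bar t,\bar\theta)$ maps $P_\gamma$ diffeomorphically onto an open subset of the rectangle $(0,L(\gamma))\times(0,\pi)$, and
\begin{equation}\label{measure}
\sin\theta\,dt\,d\theta=d\mu=\sin\bar\theta\,d\bar t\,d\bar\theta .
\end{equation}

\begin{lemma}\label{full}
For every $\gamma$, both of these open subsets have full measure in the rectangle. Every interior point of either strip lies on a chord, and almost every unit vector of $\tilde M_1$ is tangent to a chord.
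\end{lemma}

\begin{proof}
Fix an interior point $p$ of $\tilde M$. Suppose that the directions of the rays from $p$ that never reach the boundary have measure $m$. The exponential map at $p$ is injective and does not decrease area, so the ball of radius $\rho$ about $p$ has area at least $m\rho^2/2$. Area grows linearly in $\tilde M$, since the deck group is $\Z$. Thus $m=0$, and almost every direction at $p$ is tangent to a chord.

It follows that the image of $(\bar t,\bar\theta)$ has full measure. By \eqref{measure}, $\mu(P_\gamma)=2L(\gamma)$. This is the $\sin\theta\,dt\,d\theta$ measure of the whole rectangle, so the image of $(t,\theta)$ has full measure too.

Next choose a continuous family $\gamma^s$, $s\in\R$, of chords from $\tilde A$ to $\tilde B$ with $\gamma^{s+1}=T\gamma^s$. As $s\to\pm\infty$, the chords $\gamma^s_1$ go off to opposite ends of $\tilde M_1$. A given interior point therefore changes sides, and so lies on one of them.

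Finally let $G$ be the set of interior unit vectors of $\tilde M_1$ tangent to chords. By the first assertion and (S), for almost every $v\in G$ we have $R_\theta v\in G$ for almost every $\theta\in(0,\pi)$. Also $G=-G$. By Fubini's theorem, the fibre of $G$ over almost every point has measure $0$ or $2\pi$. Each fibre is open and nonempty, so the value is $2\pi$.
\end{proof}

\section{Nonpositive curvature}\label{nonpositive}

In this section we show that $\bar\theta=\theta$ and $\bar t=t$ on $P$, and deduce Theorem \ref{cylinder}. We begin with Otal's inequality.

\begin{lemma}\label{triangle}
If $(\gamma,\sigma)$, $(\sigma,\tau)$ and $(\tau,-\gamma)$ belong to $P$, then
\[
\bar\theta(\gamma,\sigma)+\bar\theta(\sigma,\tau)+\bar\theta(\tau,-\gamma)\le\pi .
\]
\end{lemma}

\begin{proof}
If the three chords are concurrent in $\tilde M$, the sum is $\pi$. Otherwise, after reversing all three if necessary, we may assume that $\gamma$ meets $\sigma$ before it meets $\tau$. Then $\tau$ crosses $\gamma$ on the right of $\sigma$, and so goes on to cross $\sigma$ on the left of $\gamma$. The three crossing points are the vertices of a triangle whose angles lie between $\gamma'$ and $\sigma'$, between $-\sigma'$ and $-\tau'$, and between $\tau'$ and $-\gamma'$. These are the three angles in the statement, and the Gauss--Bonnet theorem bounds their sum by $\pi$.
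\end{proof}

\begin{prop}\label{angles}
We have $\bar\theta=\theta$ on $P$.
\end{prop}

\begin{proof}
Let $v$ be a unit vector of $\tilde M_1$ and let $\theta\in(0,\pi)$. If $v$ and $R_\theta v$ are tangent to chords $\gamma_1$ and $\sigma_1$, put
\[
e(v,\theta)=\bar\theta(\gamma,\sigma)-\theta .
\]
This function is bounded, continuous on its domain, and invariant under the deck group. By Lemma \ref{full}, for each $\theta$ it is defined almost everywhere on the unit tangent bundle $UM_1$.

Let $a,b,c>0$ with $a+b+c=\pi$. Lemma \ref{triangle}, applied to the chords tangent to $v$, $R_av$ and $R_{a+b}v$, gives
\[
e(v,a)+e(R_av,b)+e(R_{a+b}v,c)\le0
\]
for almost every $v$. Integrate over $v\in UM_1$, and over the triangle of all such $(a,b,c)$ with the measure $da\,db$. Rotations preserve $dv$, and each of $a,b,c$ is distributed with density $\pi-\theta$ on $(0,\pi)$. The three terms therefore contribute equally, and
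\begin{equation}\label{upper}
\int_{UM_1}\int_0^\pi(\pi-\theta)\,e(v,\theta)\,d\theta\,dv\le0 .
\end{equation}

Now define
\[
F(u)=\int_u^\pi\frac{\pi-x}{\sin x}\,dx,\qquad 0<u<\pi .
\]
Since $x/\sin x$ is strictly increasing on $(0,\pi)$, so is $F'(u)=-(\pi-u)/\sin(\pi-u)$. Thus $F$ is strictly convex, and the continuous function
\[
D=F(\bar\theta)-F(\theta)+\frac{\pi-\theta}{\sin\theta}\,(\bar\theta-\theta)
\]
on $P$ is nonnegative and vanishes only where $\bar\theta=\theta$.

Fix $\gamma$. By \eqref{measure} and Lemma \ref{full}, both $F(\bar\theta)$ and $F(\theta)$ have integral $L(\gamma)\int_0^\pi F(u)\sin u\,du$ over $P_\gamma$. This is finite, because $F$ has only a logarithmic singularity at $0$. Hence
\[
\int_{P_\gamma}D\,d\mu=\int_0^{L(\gamma)}\int_0^\pi(\pi-\theta)\,e(\gamma_1'(t),\theta)\,d\theta\,dt .
\]
Integrate this over all $\gamma$ modulo the deck group. By (S) and Lemma \ref{full}, the right side becomes the integral in \eqref{upper}. So $D=0$ almost everywhere on $P$, and by continuity everywhere.
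\end{proof}

\begin{prop}\label{times}
We have $\bar t=t$ on $P$.
\end{prop}

\begin{proof}
Fix $\gamma$. For each $\theta$, let $I_\theta$ and $\bar I_\theta$ be the sets of values taken by $t$ and $\bar t$ on the chords of $P_\gamma$ with angle $\theta$. By Proposition \ref{angles}, the change of coordinates on $P_\gamma$ has the form $(t,\theta)\mapsto(\bar t,\theta)$. Then \eqref{measure} gives $|\partial\bar t/\partial t|=1$, so $t\mapsto\bar t$ is a bijection $I_\theta\to\bar I_\theta$ preserving Lebesgue measure.

This bijection is increasing. To see this, take distinct $\sigma,\tau\in P_\gamma$ with the same angle $\theta$. They are disjoint in $\tilde M$, ends included, since otherwise they would form with $\gamma$ a triangle having angles $\theta$, $\pi-\theta$ and a third positive angle. So $\sigma_1$ and $\tau_1$ are disjoint as well. In either strip, the fixed chord meets $\sigma$ before $\tau$ exactly when the ends of $\tau$ lie to the right of $\sigma$. This condition is the same in both strips.

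By Lemma \ref{full}, for almost every $\theta$ both $I_\theta$ and $\bar I_\theta$ have full measure in $(0,L(\gamma))$. For these $\theta$,
\[
\bar t=|\bar I_\theta\cap(0,\bar t)|=|I_\theta\cap(0,t)|=t .
\]
The equality extends to all of $P_\gamma$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cylinder}]
If two chords cross, then one of $(\gamma,\sigma)$, $(\gamma,-\sigma)$ lies in $P$, and likewise with their roles exchanged. Proposition \ref{times} therefore shows that, for interior parameters $t$ and $s$,
\[
\gamma_1(t)=\sigma_1(s)\quad\Longleftrightarrow\quad\gamma(t)=\sigma(s).
\]
This also holds when $\sigma=\pm\gamma$, because chords are simple. Chords cover the interiors of both strips, so the rule $f(\gamma_1(t))=\gamma(t)$ defines an equivariant bijection from the interior of $\tilde M_1$ to that of $\tilde M$.

Near any interior point there is a smooth field of unit vectors tangent to chords. The chord and the parameter $t$ depend smoothly on the vector, so $f$ is smooth. Its differential sends $\gamma_1'(t)$ to $\gamma'(t)$. At each point it thus preserves the lengths of an open set of unit vectors, and so it is a linear isometry.

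Hence $f$ is an isometry of the interiors, and it extends to their metric completions $\tilde M_1$ and $\tilde M$. Every boundary point is the start of a chord, so the extension is the given identification on the boundary. It is the identity in boundary normal coordinates, and hence smooth up to the boundary. By equivariance it descends to the required isometry $M_1\to M$.
\end{proof}

\section{The flat M\"obius strip}\label{flat}

In this section we deduce Theorem \ref{mobius} from Theorem \ref{cylinder}. Let $M$ be the quotient of the flat cylinder $(\R/\ell\Z)\times[0,w]$ by $(s,u)\mapsto(s+\ell/2,w-u)$, and let $M_1$ have the same lens data. Chords are again taken in the compact surfaces. They are parametrized by $(s,\alpha)\in(\R/\ell\Z)\times(-\pi/2,\pi/2)$. The chord that enters at $s$ with tangential velocity $\sin\alpha$ leaves at $s+\ell/2+w\tan\alpha$ with the same tangential velocity. Along the common boundary, the frame consisting of $\partial_s$ and the inward normal defines an orientation.

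\begin{lemma}\label{reverse}
In both $M$ and $M_1$, transport along any chord reverses this orientation.
\end{lemma}

\begin{proof}
This is clear in $M$. The space of chords is connected, so in $M_1$ it is enough to check one chord. Let $\gamma$ be the normal chord from $0$ to $\ell/2$. For a chord $\sigma$ with parameters $(s,\alpha)$, $\alpha\ne0$, let $i(s,\alpha)$ be the number of pairs of times at which $\sigma$ and $\gamma$ meet. Define $i_1(s,\alpha)$ in the same way from $\sigma_1$ and $\gamma_1$.

All these intersections are transverse. So $i$ and $i_1$ are locally constant off the curves on which an end of $\sigma$ is an end of $\gamma$. Suppose $\alpha>0$. In both surfaces the moving chord advances along the boundary direction at each of its ends, while the fixed chord is normal to the boundary. One intersection is therefore lost when the initial point moves forward past $0$ or $\ell/2$, and one is gained when the final point does so. The jumps of $i$ and $i_1$ agree, so $i_1-i$ equals a constant $k_+$ off these curves. Similarly it equals a constant $k_-$ for $\alpha<0$.

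If $s\ne0,\ell/2$ and $|\alpha|$ is small, then $i=0$. Hence $k_\pm\ge0$. On the other hand, (C) applied with both orientations along the fixed chord gives
\[
\int i_1\,d\mu\le4w=\int i\,d\mu ,
\]
where the equality holds because almost every direction along $\gamma$ is tangent to a chord of $M$. Thus $k_\pm=0$.

Now take $0<\alpha\ll s\ll1$. Then $\sigma_1$ is $C^1$ close to $\gamma_1$ and does not meet it, so it stays on one side of $\gamma_1$. It starts just beyond $0$ and ends just beyond $\ell/2$. The unit normal field along $\gamma_1$ that starts as $\partial_s$ therefore ends as $\partial_s$. Since $\gamma_1'$ starts as the inward normal and ends as the outward normal, the orientation is reversed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mobius}]
Let $\hat M$ and $\hat M_1$ be the orientation double covers. The boundary of each consists of two copies of $\R/\ell\Z$, labelled by whether the boundary frame is positive or negative. By Lemma \ref{reverse}, every chord runs from one copy to the other. So $\hat M_1$ is connected and has the same lens data as the flat cylinder $\hat M$.

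Theorem \ref{cylinder} extends the identification of the boundaries to an isometry $\hat M_1\to\hat M$. This isometry intertwines the two deck involutions on the boundary. It then intertwines them everywhere, since an isometry of a connected surface that fixes the boundary pointwise is the identity. Hence it descends to the required isometry $M_1\to M$.
\end{proof}

\end{document}
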